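\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}

\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title[Return times and subadditivity]
{Return times in non-rectangle sets: large deviations by subadditivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, based on Fekete's lemma, of the large deviations
theorem of Leplaideur and Saussol for successive returns into a Borel set.
Its first statement, on boundaries which are null for all invariant
measures, is obtained in full. Its second statement, on boundaries of small
pressure, is false as printed. We give a counterexample and prove the
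statement under a non-degeneracy condition, which we verify in the
geometric applications.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be an ergodic probability for a map $\sigma$, and let $A$ be a set
of measure $a>0$. Write $r_A^n(x)$ for the $n$th integer $k\ge1$ such that
$\sigma^kx\in A$, or $+\infty$ if there is none. Almost surely $r_A^n/n$
tends to $1/a$. The cost of a deviation from this value is measured by the
\emph{rate function}
\[
\Phi_A(u)=
\begin{cases}
\lim_n\frac1n\log\mu(r_A^n\le nu)&\text{if }0\le u\le 1/a,\\[2pt]
\lim_n\frac1n\log\mu(r_A^n\ge nu)&\text{if }u\ge 1/a.
\end{cases}
\]
As in \cite{LS}, a Large Deviations Principle (LDP) is the assertion that
these limits exist, and it holds \emph{near the average} if they exist for
all $u$ in an open interval containing $1/a$.

For equilibrium states of Axiom A diffeomorphisms, Chazottes and Leplaideur
\cite{CL} treated unions of Markov rectangles by means of induced transfer
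operators. Leplaideur and Saussol \cite{LS} passed from these to Borel sets
with a small boundary, by comparing the cumulant generating functions of the
return times into inner and outer approximations of $A$.

We count instead the visits to $A$ which are \emph{forced} by a finite word.
This count is superadditive, so it has a convex rate function whatever the
set $A$. It remains to compare it with the true number of visits, and this
takes one compactness argument under either hypothesis of \cite{LS}. There
is no inducing and no spectral theory. No large deviations theorem is
quoted, neither that of \cite{CL} nor the LDP for empirical measures
\cite{Kifer}.

One correction is needed. The second statement of the theorem of \cite{LS}
asserts the LDP near the average as soon as $\partial A$ has less than full
pressure. The proof shows that the cumulant generating function $\Psi_A$ of
the return times exists on an interval around $0$, and then applies
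\cite[Proposition 5(ii)]{LS}. This yields $\Phi_A(u)$ only for $u$ strictly
between the extreme slopes of $\Psi_A$ on that interval, hence for no $u$ if
$\Psi_A$ is linear there. The gap cannot be closed in general:
Proposition~\ref{pro-counter} below is a counterexample. We prove the
statement outside the linear case, and we exclude that case under a
summability condition.

Subadditivity as a method for large deviations goes back to Ruelle
\cite{Ruelle} and Lanford \cite{Lanford}; see \cite{CJPS} for continuous
observables on shift spaces. The passage from a counting process to its
inverse is classical \cite{GW}. From \cite{LS} we take the approximation by
cylinders, the exchange of $A$ with its complement, and the idea of showing
that a limit measure does not charge the boundary.

\section{Statements}

Let $(\Sigma,\sigma)$ be a two-sided topologically mixing subshift of finite
type. Let $\phi\colon\Sigma\to\mathbb R$ be H\"older continuous, with
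topological pressure $\CP_\phi(\Sigma)$ and equilibrium state
$\mu=\mu_\phi$. The letter $\nu$ always denotes an invariant probability.
For a Borel set $E$ we put
\[
\max(E)=\sup_\nu\nu(E),\qquad \min(E)=\inf_\nu\nu(E),\qquad
S_N^E=\sum_{k=1}^N\one_E\circ\sigma^k .
\]

We fix a Borel set $A$ with $a=\mu(A)>0$ and write $S_N=S_N^A$. An
$m$-cylinder is a non-empty set obtained by prescribing the coordinates
$-m,\dots,m$. Let $\CB_m$ be the union of the $m$-cylinders contained in
$A$, let $\CC_m$ be the union of those which meet $A$, and let
$\CD_m=\CC_m\setminus\CB_m$. These sets are open and closed. The $\CB_m$
increase to the interior $A^\circ$, and the $\CC_m$ decrease to the closure
$\overline A$.

Set
\[
I(\nu)=\CP_\phi(\Sigma)-h_\nu(\sigma)-\int\phi\,d\nu,\qquad
\gamma=\inf\{I(\nu):\nu\text{ ergodic},\ \nu(\partial A)>0\},
\]
with $\inf\emptyset=+\infty$. In the notation of \cite{LS} one has
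$\gamma=\CP_\phi(\Sigma)-\widetilde\CP_\phi(\partial A)$, so their small
pressure hypothesis reads $\gamma>0$. Finally, let
\[
\Lambda(t)=\limsup_{N\to\infty}\frac1N\log\int e^{tS_N}d\mu .
\]
This function is convex, non-decreasing and $1$-Lipschitz. It vanishes at
$0$, and $\Lambda(t)\ge at$ by Jensen's inequality. If $\gamma>0$, the
condition $\max(t,0)-\Lambda(t)<\gamma$ therefore defines an open interval
$(t_-,t_+)\supset(-\gamma,\gamma)$. We call $s_-$ and $s_+$ the infimum and
the supremum of the slopes of $\Lambda$ on this interval. Then
$0\le s_-\le a\le s_+\le1$. We agree that $1/0=+\infty$.

\begin{theorem*}
With this notation, the following holds.
\begin{enumerate}
\item\label{st1} Suppose that $\nu(\partial A)=0$ for every invariant $\nu$.
Then $\Phi_A(u)$ exists and is finite for
$u\in\bigl(\frac1{\max(A)},\frac1{\min(A)}\bigr)$. It exists and equals
$-\infty$ for $u\notin\bigl[\frac1{\max(A)},\frac1{\min(A)}\bigr]$.

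\item\label{st2} Suppose that $\gamma>0$. Then for
$u\in\bigl(\frac1{s_+},\frac1{s_-}\bigr)$ the rate function exists, is
finite, and is given by
\[
\Phi_A(u)=\inf_{t_-<t<t_+}\{u\Lambda(t)-t\}.
\]
In particular the LDP holds near the average, except possibly when $\Lambda$
is linear on $(t_-,0]$ or on $[0,t_+)$.

\item\label{st3} Suppose that $\gamma>0$ and $\sum_m\mu(\CD_m)<\infty$. Then
the LDP holds near the average.
\end{enumerate}
\end{theorem*}

Statement~\ref{st1} is the first statement of \cite{LS}.
Statements~\ref{st2} and~\ref{st3} replace the second one, where $\gamma>0$
is the only assumption. That assumption is not enough:

\begin{proposition}\label{pro-counter}
Let $\Sigma=\{0,1\}^{\mathbb Z}$ and $\phi=0$. There is a closed set $A$
with $\mu(A)=\frac12$ and the following properties.
\begin{enumerate}
\item[(i)] Every ergodic measure which charges $\partial A$ is carried by a
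periodic orbit. In particular $\gamma\ge\log2$.
\item[(ii)] For every $u\ge1$ with $u\ne2$, the limit $\Phi_A(u)$ does not
exist.
\end{enumerate}
\end{proposition}

The application to diffeomorphisms given in \cite[Proposition 1]{LS} is
nevertheless correct.

\begin{proposition}\label{pro-mfd}
Let $\pi\colon\Sigma\to M$ be the coding, by a Markov partition, of a mixing
basic set of an Axiom A diffeomorphism of a compact manifold $M$. Let
$V\subset M$ be a Borel set with $\pi_*\mu(V)>0$. Suppose that the
$\eps$-neighborhood of $\partial V$ has $\pi_*\mu$-measure $O(\eps^\beta)$
for some $\beta>0$. Then the return times into $V$ satisfy the LDP near the
average for $\pi_*\mu$.
\end{proposition}

This covers the sets with piecewise $C^1$ boundary for a volume preserving
$C^2$ Anosov diffeomorphism \cite[Example 2]{LS}.

\medskip
\noindent\textit{Outline of the proof.}
Section~\ref{sec-forced} constructs the rate function of the forced visits
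and reduces the theorem to a single upper bound. Section~\ref{sec-pressure}
proves this bound when $\gamma>0$, and gives statements~\ref{st2}
and~\ref{st3} and Proposition~\ref{pro-mfd}. Section~\ref{sec-null} proves
statement~\ref{st1} and can be read directly after Section~\ref{sec-forced}.
The counterexample, which the proof does not use, is in
Section~\ref{sec-counter}.

\section{Large deviations for the visits forced by a word}\label{sec-forced}

We use the following standard properties of $\mu$ \cite[Chapter 1]{Bowen}.
It is mixing and charges every cylinder. Moreover there are an integer
$g\ge0$ and a constant $c\in(0,1]$ such that
\begin{equation}\label{eq-glue}
\mu(E\cap F)\ge c\,\mu(E)\mu(F)
\end{equation}
whenever $E$ and $F$ are finite unions of cylinders which, for some $N$,
depend respectively on the coordinates $\le N-g$ and $>N$. This follows from
the Gibbs property, once $g$ is chosen so that any two words can be joined
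by a word of length $g$.

\subsection{Existence of the rate function}

The number of forced visits is
\[
L_N(x)=\min\{S_N(y):\ y\in\Sigma,\ y_i=x_i\text{ for }1\le i\le N-g\}.
\]
From $S_{N+N'}=S_N+S_{N'}\circ\sigma^N$ we get
$L_{N+N'}\ge L_N+L_{N'}\circ\sigma^N$. The two terms on the right depend on
coordinates $\le N-g$ and $>N$. So \eqref{eq-glue} gives, for all real $k$
and $k'$,
\begin{equation}\label{eq-super}
c\,\mu(L_{N+N'}\ge k+k')\ \ge\ c\,\mu(L_N\ge k)\cdot c\,\mu(L_{N'}\ge k').
\end{equation}
A visit to $\CB_m$ at a time $k$ with $m<k\le N-g-m$ is shared by all the
points $y$ in the definition of $L_N(x)$. Hence
\begin{equation}\label{eq-sandwich}
S_N^{\CB_m}-2m-g\ \le\ L_N\ \le\ S_N\ \le\ S_N^{\CC_m}.
\end{equation}
For $s\in\mathbb R$ define
\[
J_N(s)=-\frac1N\log\bigl(c\,\mu(L_N\ge sN)\bigr),\qquad
J(s)=\inf_{N\ge1}J_N(s)\in[0,+\infty].
\]
By definition, for all $N$ and $s$,
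\begin{equation}\label{eq-apriori}
\mu(L_N\ge sN)\le c^{-1}e^{-NJ(s)}.
\end{equation}

\begin{lemma}\label{lem-J}
The function $J$ is non-decreasing and convex, and $J=\lim_kJ_{k!}$. On
$(-\infty,\max(A^\circ))$ it is finite and continuous, and
$\frac1N\log\mu(L_N\ge sN)\to-J(s)$.
\end{lemma}

\begin{proof}
By \eqref{eq-super} the sequence $NJ_N(s)$ is subadditive. Thus
$J_{kN}\le J_N$, and $J_{k!}$ decreases to $J$. Again by \eqref{eq-super},
\[
J_{2N}\Bigl(\frac{s+s'}2\Bigr)\le\frac{J_N(s)+J_N(s')}2 ,
\]
so $J$ is midpoint convex. It is clearly non-decreasing, hence convex.

If $s<\max(A^\circ)$, choose $\nu$ and $m$ with $\nu(\CB_m)>s$. By
\eqref{eq-sandwich} we have $\int L_N\,d\nu\ge sN$ for all large $N$. Then
$\{L_N\ge sN\}$ is a non-empty union of cylinders, and $J_N(s)<\infty$.
Fekete's lemma, which holds for subadditive sequences that are eventually
finite, gives $J_N(s)\to J(s)<\infty$. Continuity follows from convexity.
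\end{proof}

\subsection{From visits to return times}

We say that $A$ \emph{satisfies the upper bound below $b$} if
$b\le\max(A^\circ)$ and
\[
\limsup_{N\to\infty}\frac1N\log\mu(S_N\ge sN)\le-J(s)
\qquad\text{for all }s<b .
\]
All the above applies also to $A^c$, whose function $J$ we denote by $J^c$.

\begin{lemma}\label{lem-return}
Suppose that $A$ satisfies the upper bound below $b_+$, and that $A^c$
satisfies it below $1-b_-$. If $b_-<1/u<b_+$, then $\Phi_A(u)$ exists and is
finite. It equals $-uJ(1/u)$ if $u\le1/a$, and $-uJ^c(1-1/u)$ if $u\ge1/a$.
\end{lemma}

\begin{proof}
Since $S_N\ge L_N$, Lemma~\ref{lem-J} supplies the matching lower bound for
$s<b_+$. As $\mu(S_N\ge k)$ is monotone in $k$ and $J$ is continuous there,
\[
\frac1N\log\mu(S_N\ge k)\to-J(s)
\qquad\text{whenever }N\to\infty\text{ and }k/N\to s<b_+ .
\]
The same holds for $A^c$ below $1-b_-$. Both formulas now follow from the
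identities
\begin{equation}\label{eq-inverse}
\begin{aligned}
\{r_A^n\le nu\}&=\{S_N\ge n\}&&\text{with }N=\lfloor nu\rfloor,\\
\{r_A^n\ge nu\}&=\{S_N^{A^c}\ge N-n+1\}&&\text{with }N=\lceil nu\rceil-1.
\end{aligned}
\end{equation}
If $u=1/a$ they agree. Indeed the ergodic theorem gives $J(s)=0$ for $s<a$,
so $J(a)=0$ by continuity, and likewise $J^c(1-a)=0$.
\end{proof}

\section{The upper bound in the case of a small pressure boundary}
\label{sec-pressure}

Here we also use three textbook facts \cite{Bowen,Walters}. The function $I$
is lower semi-continuous on the compact set of invariant probabilities. Its
value at $\nu$ is the average of its values at the ergodic components of
$\nu$. For a finite union of cylinders $E$,
\begin{equation}\label{eq-vp}
\lim_{N\to\infty}\frac1N\log\int e^{tS_N^E}d\mu=\max_\nu\{t\nu(E)-I(\nu)\}.
\end{equation}
The last identity is the variational principle, because the Gibbs property
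identifies the left side with
$\CP_{\phi+t\one_E}(\Sigma)-\CP_\phi(\Sigma)$.

\subsection{Proof of statement~\ref{st2}}

Assume $\gamma>0$, and let $J^*(t)=\sup_s\{ts-J(s)\}$.

\begin{lemma}\label{lem-key}
For $0\le t<t_+$ we have
$\Lambda(t)=J^*(t)=\sup_\nu\{t\nu(A^\circ)-I(\nu)\}$.
\end{lemma}

\begin{proof}
We check the four inequalities
\[
\Lambda(t)\le\sup_\nu\{t\nu(A^\circ)-I(\nu)\}
\le\liminf_{N\to\infty}\frac1N\log\int e^{tL_N}d\mu
\le J^*(t)\le\Lambda(t).
\]
The sets $\{\nu:t\nu(\CC_m)-I(\nu)\ge\Lambda(t)\}$ are compact and decrease
with $m$. They are non-empty by \eqref{eq-sandwich} and \eqref{eq-vp}. A
measure $\nu$ in their intersection satisfies
$t\nu(\overline A)-I(\nu)\ge\Lambda(t)$. So does one of its ergodic
components, and we may thus take $\nu$ ergodic. Then
\[
I(\nu)\le t-\Lambda(t)<\gamma .
\]
By the definition of $\gamma$ we get $\nu(\overline A)=\nu(A^\circ)$, which
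proves the first inequality.

The second follows from \eqref{eq-sandwich} and from \eqref{eq-vp} with
$E=\CB_m$, on letting $m\to\infty$. For the third, \eqref{eq-apriori} gives
\[
\int e^{tL_N}d\mu\le\sum_{k=0}^Ne^{tk}\mu(L_N\ge k)
\le(N+1)\,c^{-1}e^{NJ^*(t)}.
\]
For the fourth, use $\int e^{tS_N}d\mu\ge e^{tsN}\mu(L_N\ge sN)$ along
$N=k!$.
\end{proof}

By the lemma, the slopes of $\Lambda$ on $[0,t_+)$ are at most
$\max(A^\circ)$, so $s_+\le\max(A^\circ)$. Fix $s<s_+$. The convex function
$J$ is finite near $s$, so it has a supporting line at $s$, of slope
$t\ge0$. The convex function $\tau\mapsto J^*(\tau)-\tau s$ is at least
$-J(s)$, with equality at $\tau=t$. It is therefore non-increasing on
$[0,t]$. If we had $t\ge t_+$, all the slopes of $\Lambda=J^*$ on $[0,t_+)$
would be at most $s$, contrary to $s<s_+$. Hence $t<t_+$, and Markov's
inequality gives
\[
\limsup_{N\to\infty}\frac1N\log\mu(S_N\ge sN)\le\Lambda(t)-ts=-J(s).
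\]
Thus $A$ satisfies the upper bound below $s_+$, and
$-J(s)=\min_{0\le t<t_+}\{\Lambda(t)-ts\}$ for $s<s_+$.

Replacing $A$ by $A^c$ leaves $\gamma$ unchanged. It turns $\Lambda(t)$,
$t_+$ and $s_+$ into $t+\Lambda(-t)$, $-t_-$ and $1-s_-$. So
Lemma~\ref{lem-return} applies with $b_\pm=s_\pm$. It shows that $\Phi_A(u)$
is the infimum of $u\Lambda(t)-t$ over $[0,t_+)$ if $u\le1/a$, and over
$(t_-,0]$ if $u\ge1/a$. For $t$ of the other sign we have
$u\Lambda(t)-t\ge t(ua-1)\ge0$, so these values do not change the infimum.

Finally, $s_+=a$ forces $\Lambda(t)=at$ on $[0,t_+)$, and $s_-=a$ forces it
on $(t_-,0]$. In all other cases $1/a\in(1/s_+,1/s_-)$. \qed

\subsection{Exclusion of the linear case: proof of statement~\ref{st3}}

If $a=1$, then $r_A^n=n$ almost surely and the LDP is trivial. Let $0<a<1$.
The hypotheses are the same for $A$ and $A^c$, so it suffices to prove
$s_+>a$. Suppose on the contrary that $\Lambda(t)=at$ for some
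$t\in(0,t_+)$.

Lemma~\ref{lem-key} then gives $J(s)\ge t(s-a)$ for all $s$. By
\eqref{eq-apriori} we get $\mu(L_N\ge aN+y)\le c^{-1}e^{-ty}$ for all
$y\ge0$, and so $\int(L_N-aN)^+d\mu\le1/(ct)$. For $1\le k\le N-g$ put
$m(k)=\min(k-1,N-g-k)$. A visit to $\CB_{m(k)}$ at time $k$ is forced, and
$A\setminus\CB_{m(k)}\subset\CD_{m(k)}$. Therefore
\[
\int(S_N-L_N)\,d\mu\le g+\sum_{k=1}^{N-g}\mu(\CD_{m(k)})
\le g+2\sum_{m\ge0}\mu(\CD_m).
\]
The function $Y_N=S_N-aN$ has mean zero, so
$\int|Y_N|\,d\mu=2\int Y_N^+d\mu\le K$ for a constant $K$ independent of
$N$.

We conclude with a classical argument on bounded cocycles (compare
\cite{MS}). Take an integer $q\ge4\pi K$ and consider the unitary operator
$Uf=e^{2\pi iY_1/q}\,f\circ\sigma$ on $L^2(\mu)$. The integral of
$U^N1=e^{2\pi iY_N/q}$ lies within $2\pi K/q\le\frac12$ of $1$. By von
Neumann's ergodic theorem, the Ces\`aro means of $U^N1$ thus converge to a
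non-zero function $f$ with $|f|\le1$ and $Uf=f$. Since $S_1$ is integer
valued, taking $q$th powers yields
\[
f^q\circ\sigma=e^{2\pi ia}f^q .
\]
As $e^{2\pi ia}\ne1$, this contradicts the mixing of $\mu$. \qed

\subsection{The condition on the manifold}

\begin{proof}[Proof of Proposition~\ref{pro-mfd}]
Let $A=\pi^{-1}V$, so that $r_A^n=r_V^n\circ\pi$. The image of an
$m$-cylinder has a diameter exponentially small in $m$. If it contains a
point of $V$ and a point of $V^c$, a shortest geodesic between them meets
$\partial V$. Hence $\mu(\CD_m)=O(e^{-\theta m})$ for some $\theta>0$.

By statement~\ref{st3} it remains to see that $\gamma>0$, and for this we
follow the argument of \cite[Proposition 7]{LS}. Let $\nu$ be ergodic with
$\nu(\partial A)>0$, and let $Z_m(x)$ be the $m$-cylinder containing $x$.
Since $\partial A\subset\CD_m$,
\[
\int_{\partial A}e^{\theta m}\frac{\mu(Z_m(x))}{\nu(Z_m(x))}\,d\nu(x)
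\le e^{\theta m}\mu(\CD_m)=O(1).
\]
By the Gibbs property and the theorems of Birkhoff and
Shannon--McMillan--Breiman, the integrand is $e^{m(\theta-2I(\nu))+o(m)}$
for $\nu$-almost every $x$. Fatou's lemma gives $I(\nu)\ge\theta/2$.
\end{proof}

\section{The upper bound in the case of a totally negligible boundary}
\label{sec-null}

We now prove statement~\ref{st1}, using only Section~\ref{sec-forced}. Let
$(x^N)$ be any sequence of points of $\Sigma$. Every subsequence has a
further subsequence along which $\frac1N\sum_{k=1}^N\delta_{\sigma^kx^N}$
converges to an invariant probability $\nu$. Along it, by
\eqref{eq-sandwich}, all limit points of $L_N(x^N)/N$ and of $S_N(x^N)/N$
lie in $[\nu(\CB_m),\nu(\CC_m)]$ for every $m$. Since $\nu(\partial A)=0$,
both ratios tend to $\nu(A)$. Choosing $x^N$ to maximize first $S_N-L_N$ and
then $S_N$, we obtain
\begin{equation}\label{eq-unif}
\sup_\Sigma\,(S_N-L_N)=o(N),\qquad
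\limsup_{N\to\infty}\frac1N\sup_\Sigma S_N\le\max(A).
\end{equation}

Let $s<\max(A)=\max(A^\circ)$ and $\eps>0$. The first estimate gives
\[
\{S_N\ge sN\}\subset\{L_N\ge(s-\eps)N\}
\]
for large $N$. Applying Lemma~\ref{lem-J} and letting $\eps\to0$, we see
that $A$ satisfies the upper bound below $\max(A)$. Likewise $A^c$ satisfies
it below $\max(A^c)=1-\min(A)$. By Lemma~\ref{lem-return}, $\Phi_A(u)$
exists and is finite when $\min(A)<1/u<\max(A)$.

If $u<1/\max(A)$, then $u<1/a$, and the second estimate in \eqref{eq-unif}
shows that the first event in \eqref{eq-inverse} is empty for large $n$. If
$u>1/\min(A)$, then $u>1/a$, and the same estimate for $A^c$ shows that the
second event is empty for large $n$. In both cases $\Phi_A(u)=-\infty$. \qed

\section{A set with a small pressure boundary and no rate function}
\label{sec-counter}

We prove Proposition~\ref{pro-counter}. Here $\mu$ is the
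$(\frac12,\frac12)$ Bernoulli measure. We shall group the times along an
orbit into pairs, and put the first time of each pair in $A$. Then $S_N$ is
very close to $N/2$ unless $[1,N]$ cuts many pairs, and this will be
possible only at certain scales. The pairing is built with markers, as in
\cite{Krieger}; see \cite{HPPS} for equivariant matchings in general.
Excursions of lacunary lengths are a known way to destroy a rate function;
see \cite[Section 4]{NT} and the references there.

\subsection{Construction of the set}

Let $X$ be the set of non-periodic sequences with infinitely many $1$'s in
both directions. It is invariant and dense. It has full measure for every
ergodic measure which is not carried by a periodic orbit. For each $k\ge1$,
enumerate as $W_{k,1},W_{k,2},\dots$ the cylinders $W$ such that
$W\cap\sigma^{-k}W=\emptyset$. They cover $X$.

Given $x\in X$, we pair sites of $\mathbb Z$ in successive rounds. A site is
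\emph{free} as long as it has not been paired.

\smallskip
\emph{Round $0$.} A \emph{special block} is a maximal run of zeros of $x$
whose length is $2\cdot j!$ for some $j\ge1$. In each such block, pair every
site $i$ of the left half with $i+j!$.

\smallskip
\emph{Round $k\ge1$.} This round consists of steps $l=1,2,\dots$ At step
$l$, pair $i$ with $i+k$ for every $i$ such that $\sigma^ix\in W_{k,l}$ and
both sites are free. These pairs are disjoint, because $\sigma^ix$ and
$\sigma^{i+k}x$ cannot both lie in $W_{k,l}$.

\smallskip
The procedure commutes with the shift. Once a step with
$\sigma^ix\in W_{k,l}$ has been performed, $i$ and $i+k$ are not both free.
So after round $k$ any two free sites are more than $k$ apart, and at most
one site stays free forever.

At every stage, the status of a given site $i$ (free, left end of a pair, or
right end of a pair) is a locally constant function of $x\in X$. This is
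true after round $0$, because runs of zeros are finite. It is preserved by
each step of round $k$, since the new status of $i$ depends only on the old
status of $i-k$, $i$, $i+k$ and on finitely many coordinates. It still holds
at the end of round $k$. Indeed, on the open set where $\sigma^ix$ and
$\sigma^{i-k}x$ both lie in $W_{k,1}\cup\dots\cup W_{k,l}$, the status of
$i$ does not change in this round after step $l$, and these open sets cover
$X$ as $l$ varies.

Let $X_L$ and $X_R$ be the sets of $x\in X$ for which the site $0$ becomes a
left end and a right end, respectively. They are disjoint and open in $X$. We
define $A$ to be the closure of $X_L$ in $\Sigma$. Then
$X_R\cap A=\emptyset$, and $X_L\subset A^\circ$ because $X$ is dense. Hence
$\partial A\cap X\subset X\setminus(X_L\cup X_R)$. Each orbit meets the
latter set at most once, so it is null for every invariant probability. This
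proves (i).

\subsection{Non-existence of the limits}

For $x\in X$, let $b_i$ be the length of the special block containing the
site $i$, with $b_i=0$ if there is none. A pair contained in $[1,N]$
contributes exactly one visit to $A$. So $|2S_N-N|$ is at most the number of
sites of $[1,N]$ without a partner in $[1,N]$. Among these sites:
\begin{itemize}
\item those paired in round $0$ lie in a special block containing $1$ or
$N$;
\item at most $2k$ are paired in rounds $1,\dots,k$, since their partner is
at distance at most $k$;
\item at most $N/k+1$ are still free after round $k$.
\end{itemize}
Taking $k=\lceil\sqrt N\,\rceil$, we get
\begin{equation}\label{eq-balance}
|2S_N-N|\le b_1+b_N+6\sqrt N\qquad\text{on }X.
\end{equation}
The $b_i$ are finite and have the same law. Thus $S_N/N\to\frac12$ in
probability, and $\mu(A)=\frac12$.

Fix $u\ge1$ with $u\ne2$. Let $E_n=\{r_A^n\le nu\}$ if $u<2$, and
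$E_n=\{r_A^n\ge nu\}$ if $u>2$.

Take first $n=\lfloor j!/u\rfloor$. If $[1,j!]$ is the left half of a
special block, then $r_A^n=n\le nu$. If it is the right half of a special
block, then $r_A^n>j!\ge nu$. Each of these two events has measure
$2^{-2\cdot j!-2}$. Therefore
\[
\limsup_{n\to\infty}\frac1n\log\mu(E_n)\ge-2u\log2 .
\]

Take next $n=\lfloor\sqrt j\rfloor\,j!$, and $N\le nu$ as in
\eqref{eq-inverse}. On $E_n$ we have $|2S_N-N|\ge|u-2|\,n$. For large $j$,
\eqref{eq-balance} then forces $b_1+b_N>4\cdot j!$ on $E_n\cap X$. One of
these two lengths exceeds $2\cdot j!$, so it is at least $2\,(j+1)!$.
Consequently $x$ vanishes on one of the four intervals of $(j+1)!$ sites
which begin or end at $1$ or at $N$. This gives
$\mu(E_n)\le4\cdot2^{-(j+1)!}$. Since $(j+1)!/n\to\infty$,
\[
\liminf_{n\to\infty}\frac1n\log\mu(E_n)=-\infty ,
\]
and (ii) is proved. \qed

\end{document}
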